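\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\td}{\tau_\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Finite-time criteria and the sharp threshold for exponential convergence to a quasi-stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Champagnat and Villemonais characterized uniform exponential convergence to a quasi-stationary distribution by a Doeblin condition and a comparison of survival probabilities at all times. We prove that the comparison is needed at finitely many times only, and we improve the rate of convergence. For discrete-time chains, both the number of times and the rate are optimal for all values of the constants. We also answer their question whether uniform convergence in total variation is always exponential. It is not, even for irreducible reversible chains. The critical speed is $2/(e\lambda_0t)$, where $\lambda_0$ is the quasi-stationary absorption rate, and the constant $2/e$ is optimal.
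\end{abstract}

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a time-homogeneous Markov process on $E\cup\{\partial\}$, where $E$ is an arbitrary measurable space and $\partial\notin E$ is a trap, reached at time $\td$. We write $\PP_x$ and $\PP_\mu$ for its law started from a point or from a probability measure on $E$. As in~\cite{CV16}, we suppose throughout that $\PP_x(\td<\infty)=1$ and $\PP_x(t<\td)>0$ for every $x\in E$ and $t\ge0$. We set
\[
P_tf(x)=\EE_x[f(X_t)\one_{t<\td}],\qquad \Phi_t(\mu)=\PP_\mu(X_t\in\cdot\mid t<\td),\qquad \Phi_t(x)=\Phi_t(\delta_x).
\]
A probability measure $\alpha$ on $E$ is a \emph{quasi-stationary distribution} (QSD) if $\Phi_t(\alpha)=\alpha$ for all $t$. Then $\PP_\alpha(t<\td)=e^{-\lambda_0t}$ for some $\lambda_0>0$, and we define
\[
\eps(t)=\sup_{x\in E}\|\Phi_t(x)-\alpha\|_{TV}.
\]
Here $\|\mu\|_{TV}=|\mu|(E)$, so that singular probability measures are at distance $2$.

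Champagnat and Villemonais~\cite{CV16} introduced the following condition.

\paragraph{Assumption (A)} For some probability measure $\nu$ on $E$ and some $t_0,c_1,c_2>0$,
\begin{itemize}
\item[(A1)] $\Phi_{t_0}(x)\ge c_1\nu$ for every $x\in E$;
\item[(A2)] $\PP_\nu(t<\td)\ge c_2\sup_{x\in E}\PP_x(t<\td)$ for every $t\ge0$.
\end{itemize}

Their main result~\cite[Theorem~2.1]{CV16} says that (A) holds if and only if there is a QSD for which $\eps(t)$ decays exponentially, and if and only if there is a QSD for which $\int_0^\infty\eps(t)\,dt<\infty$. It also gives the bound $\eps(t)\le2(1-c_1c_2)^{\lfloor t/t_0\rfloor}$.

Both criteria involve arbitrarily large times, whereas Doeblin's condition for a process without absorption involves a single time. Our first result replaces (A2) by finitely many inequalities.

\begin{thm}\label{thm:intro1}
Suppose that \textup{(A1)} holds with $c_1<1$, and that the inequality in \textup{(A2)} holds for $t=t_0,2t_0,\dots,nt_0$, where
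\begin{equation}\label{eq:horizon}
n\,c_1c_2\ge1-c_1 .
\end{equation}
Then \textup{(A)} holds, possibly with other constants. If the inequality~\eqref{eq:horizon} is strict, then for every initial distribution $\mu$,
\[
\|\Phi_t(\mu)-\alpha\|_{TV}\le2\rho^{\lfloor t/t_0\rfloor},\qquad\text{where $\rho\in(0,1)$ solves}\quad \rho+\dots+\rho^n=\frac{1-c_1}{c_1c_2}.
\]
\end{thm}

The hypotheses only concern the chain $(X_{kt_0})_{k\ge0}$. Among discrete-time chains, neither~\eqref{eq:horizon} nor $\rho$ can be improved, whatever $c_1$, $c_2$ and $n$. Letting $n\to\infty$ gives, under (A), the rate $(1-c_1)/(1-c_1+c_1c_2)$. This is smaller than $1-c_1c_2$ as soon as $c_2<1$, and it is optimal in continuous time too.

Our second result concerns the integrability condition. In~\cite[Remark~2, point~2]{CV16}, it is left as an open problem whether it can be relaxed to $\eps(t)\to0$. We show that it cannot, and we locate the threshold.

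\begin{thm}\label{thm:intro2}
Let $\alpha$ be a QSD. Assumption \textup{(A)} holds if and only if, for at least one $T>0$,
\begin{equation}\label{eq:intcrit}
\int_0^T\eps(t)\,dt<\frac{2}{e\lambda_0}\log\Big(1+\frac{\lambda_0T}{2}\Big).
\end{equation}
In particular, $\limsup_{t\to\infty}\lambda_0t\,\eps(t)<2/e$ implies exponential convergence. On the other hand, there are irreducible chains with bounded jump rates for which $\lambda_0t\,\eps(t)$ has a positive limit arbitrarily close to $2/e$.
\end{thm}

More complete statements are given in the next sections.

The criterion of~\cite{CV16} has been extended to time-inhomogeneous and non-conservative semigroups~\cite{CV18,BCG}, and to weighted norms~\cite{BCGM,CV23}. These extensions keep a comparison of masses at all times, analogous to (A2). Cloez and Gabriel~\cite{CG} deduce such a comparison from a finite-time condition on the crossing of trajectories, which is sufficient but not necessary. Velleret~\cite{Vel} deduces it from a weak Harnack inequality. Our proof of Theorem~\ref{thm:intro1} is related in spirit to the latter, since it dominates one law by another up to a small remainder. Here, however, the domination is obtained from (A1) and finitely many survival probabilities. Another characterization of (A), by uniform convergence to an ergodic $Q$-process, is proved in~\cite{CV17}.

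Convergence at speed $1/t$ is a classical feature of reducible chains, see~\cite{CVred}. In particular, a two-state chain already refutes the literal form of the problem of~\cite{CV16} (Section~\ref{sec:finite}). What is new in Theorem~\ref{thm:intro2}, to our knowledge, is that this speed is a universal threshold, the value of the constant, and the fact that irreducibility does not help.

Section~\ref{sec:criteria} contains the finite-time criteria, including an extension of Dobrushin's criterion to absorbed processes. Section~\ref{sec:threshold} describes the threshold, and explains when $\limsup$ can be replaced by $\liminf$ in Theorem~\ref{thm:intro2}. The examples proving optimality are in Section~\ref{sec:examples}. Sections~\ref{sec:pf2} and~\ref{sec:pf3} contain the remaining proofs.

\section{Finite-time criteria for exponential convergence}\label{sec:criteria}

\subsection{Assumptions}\label{sec:assumptions}

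We use the quantities
\[
d(t)=\tfrac12\sup_{x,y\in E}\|\Phi_t(x)-\Phi_t(y)\|_{TV},\qquad S(t)=\sup_{x\in E}\PP_x(t<\td).
\]
Let us recall some elementary facts from~\cite[Section~5]{CV16}. The measure $\Phi_t(\mu)$ is a mixture of the measures $\Phi_t(x)$, so the suprema defining $d$ and $\eps$ may be taken over all initial distributions. Since $\Phi_{t+s}=\Phi_t\circ\Phi_s$, both functions are non-increasing. For any QSD,
\begin{equation}\label{eq:d-eps}
d(t)\le\eps(t)\le2d(t).
\end{equation}
If $d(t)\to0$, then $\Phi_t(x)$ is Cauchy in total variation. Its limit is a QSD, by continuity of $\Phi_s$, and it is the only one. Thus (A) holds if and only if $d$ decays exponentially.

The following assumption allows the minorizing measure to depend on a pair of points, like Assumption (A$'$) of~\cite{CV16}. Let $n\in\{1,2,\dots\}\cup\{\infty\}$.

\paragraph{Assumption (A$_n$)} There are $t_0>0$, $c_1\in(0,1)$, $c_2\in(0,1]$ and probability measures $\nu_{x,y}$ on $E$ such that, for all $x,y\in E$,
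\begin{itemize}
\item[(A$_n$1)] $\Phi_{t_0}(x)\ge c_1\nu_{x,y}$ and $\Phi_{t_0}(y)\ge c_1\nu_{x,y}$;
\item[(A$_n$2)] $\PP_{\nu_{x,y}}(kt_0<\td)\ge c_2S(kt_0)$ for all integers $1\le k\le n$.
\end{itemize}
No measurability in $(x,y)$ is required. We then write
\[
\theta=\frac{c_1c_2}{1-c_1}.
\]

\subsection{Results}

The following statement contains Theorem~\ref{thm:intro1}. We use the convention $\rho^\infty=0$.

\begin{thm}\label{thm:finite}
Assume \textup{(A$_n$)}.
\begin{itemize}
\item[\textup{(a)}] Suppose that $n\theta>1$, and let $\rho\in(0,1)$ solve $\theta\sum_{j=1}^n\rho^j=1$. Then
\begin{equation}\label{eq:propagation}
\PP_{\nu_{x,y}}(kt_0<\td)\ge c_2(1-\rho^n)\,S(kt_0)\qquad\text{for all }k\ge0,\ x,y\in E.
\end{equation}
There is a unique QSD $\alpha$, and for all $\mu$ and $t\ge0$,
\begin{equation}\label{eq:rate}
\|\Phi_t(\mu)-\alpha\|_{TV}\le2\rho^{\lfloor t/t_0\rfloor}\le2\Big(1+\theta-\frac1n\Big)^{-\lfloor t/t_0\rfloor}.
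\end{equation}
\item[\textup{(b)}] If $n\theta=1$ and $\nu_{x,y}$ does not depend on $(x,y)$, then $d$ still decays exponentially.
\end{itemize}
\end{thm}

The theorem and its proof are also valid in discrete time. Conversely, (A) implies (A$_n$) with $n\theta>1$ for all large $n$, so the criterion is necessary and sufficient.

\begin{rem}
Under (A1), the ratio $S(t)/\PP_\nu(t<\td)$ need only be shown to be $o(t)$, instead of bounded. Indeed, the best constant $c_2$ in (A$_n$2) then satisfies $nc_2\to\infty$.
\end{rem}

Under (A), the $Q$-process, that is the process conditioned to survive forever, exists by~\cite[Theorem~3.1]{CV16}. Let $\QQ_\mu$ be its law with initial distribution $\mu$. It inherits the improved rate.

\begin{cor}\label{cor:Q}
In the situation of Theorem~\ref{thm:finite}\textup{(a)}, for all $\mu_1,\mu_2$ and $t\ge0$,
\[
\|\QQ_{\mu_1}(X_t\in\cdot)-\QQ_{\mu_2}(X_t\in\cdot)\|_{TV}\le\rho^{\lfloor t/t_0\rfloor}\|\mu_1-\mu_2\|_{TV}.
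\]
\end{cor}

The next criterion needs no minorizing measure. Since $S$ is submultiplicative, the limit $\lambda_*=-\lim_{t\to\infty}t^{-1}\log S(t)$ exists in $[0,\infty]$, and $S(t)\ge e^{-\lambda_*t}$ for $t>0$. Every QSD satisfies $\lambda_0\ge\lambda_*$. Define
\[
\chi(T)=d(T)\,S(T)\,e^{\lambda_*T},
\]
with $\chi(T)=\infty$ if $\lambda_*=\infty$.

\begin{thm}\label{thm:dob}
Assumption \textup{(A)} holds if and only if $\chi(T)<1$ for some $T>0$. In this case $\lambda_*=\lambda_0$ and
\begin{equation}\label{eq:exactrate}
\lim_{t\to\infty}d(t)^{1/t}=\inf_{T>0}\chi(T)^{1/T}.
\end{equation}
\end{thm}

\begin{rem}
If absorption occurs at a constant rate, then $\chi=d$ and we recover Dobrushin's criterion~\cite{Dob}. In particular, the bound $1$ cannot be increased. Related coefficients are used to bound the subdominant eigenvalues of non-negative matrices, see~\cite{RT}.
\end{rem}

\section{The threshold between exponential and slow convergence}\label{sec:threshold}

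The following statement contains the first part of Theorem~\ref{thm:intro2}.

\begin{thm}\label{thm:threshold}
Let $\alpha$ be a QSD with absorption rate $\lambda_0$. Each of the following properties is equivalent to \textup{(A)}.
\begin{itemize}
\item[\textup{(i)}] For some $T>0$, \ $\eps(T)\exp\big(\frac{e\lambda_0}{2}\int_0^T\eps(t)\,dt\big)<1/e$.
\item[\textup{(ii)}] For some $T>0$, inequality~\eqref{eq:intcrit} holds.
\item[\textup{(iii)}] $\liminf_{T\to\infty}\frac{\lambda_0}{\log T}\int_0^T\eps(t)\,dt<2/e$.
\item[\textup{(iv)}] $\limsup_{t\to\infty}\lambda_0t\,\eps(t)<2/e$.
\item[\textup{(v)}] $\liminf_{t\to\infty}t^{-1}\log\eps(t)<0$.
\end{itemize}
\end{thm}

By Theorem~\ref{thm:traps} below, the constant $2/e$ in (ii)--(iv) cannot be increased.

One would like a stronger alternative: either the convergence is exponential, or $\eps(t)$ is at least of order $1/t$ at \emph{all} large times. This holds, with the same constant, under a mild condition on the survival probabilities.

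\begin{prop}\label{prop:pointwise}
Suppose that $\eps(t)\to0$, and that $e^{\lambda_0t}\PP_x(t<\td)$ has a finite positive limit for every $x$ in a set of positive $\alpha$-measure. Then either \textup{(A)} holds, or
\[
\liminf_{t\to\infty}\lambda_0t\,\eps(t)\ge2/e .
\]
\end{prop}

Without this condition the alternative is false. Theorem~\ref{thm:cascade} shows that no subexponential bound along a sequence of times implies (A). Hence (v) is optimal as well.

\section{Examples}\label{sec:examples}

Several examples are described by a matrix $G$ on a countable set $E$, with non-negative off-diagonal entries and $\|G\|:=\sup_x\sum_y|G(x,y)|<\infty$. The \emph{chain associated with $G$} is the absorbed chain with generator $G-(\|G\|+1)\mathrm{Id}$ on $E$. It has bounded rates, satisfies our standing assumptions, and has $\Phi_t(x)=\delta_xe^{tG}/e^{tG}\one(x)$.

\subsection{Finite chains: optimality of the horizon and of the rate}\label{sec:finite}

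\begin{prop}
Fix $c_1\in(0,1)$, $c_2\in(0,1]$ and an integer $n\ge1$. In each case below, there is a chain satisfying \textup{(A$_n$)} with these constants, with $t_0=1$ and a single measure $\nu$, and having the stated property.
\begin{itemize}
\item[\textup{(a)}] In discrete time, if $n\theta<1$: it has two QSDs.
\item[\textup{(b)}] In discrete time, if $n\theta>1$ and $\rho'<\rho$: \ $\liminf_k\eps(k)^{1/k}>\rho'$.
\item[\textup{(c)}] In continuous time: it satisfies \textup{(A)} with the same constants, and $\eps(t)\ge2c_2(1+\theta)^{-t}$.
\item[\textup{(d)}] In continuous time, if $n\theta\le1-c_2$: $t\,\eps(t)$ has a finite positive limit.
\end{itemize}
\end{prop}

Since $\rho=1/(1+\theta)$ for $n=\infty$, (c) shows that our rate is the best one under (A). In continuous time, (d) shows that the horizon $1/\theta$ is optimal up to the factor $1-c_2$. We do not determine it exactly in that setting.

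\begin{proof}
On $E=\{0,1,2\}$, for $q,\zeta>0$, consider the matrix with rows
\begin{gather*}
M(0,\cdot)=\zeta\big(c_1\delta_1+(1-c_1)\delta_0\big),\qquad M(1,\cdot)=\frac1{c_1}\big(c_1\delta_1+(1-c_1)\delta_0\big),\\
M(2,\cdot)=\frac{q}{1-c_1}\big(c_1\delta_1+(1-c_1)\delta_2\big).
\end{gather*}
A small multiple of $M$ defines an absorbed chain satisfying (A1) with $\nu=\delta_1$. For $\zeta=0$ and $k\ge1$,
\[
M^k\one(0)=0,\qquad M^k\one(1)=\frac1{c_1},\qquad M^k\one(2)=\frac{q+\dots+q^k}{1-c_1}.
\]
So if $\theta(q+\dots+q^n)<1$, then (A$_n$2) holds for all small $\zeta>0$. The closed class $\{0,1\}$ carries a QSD, and its Perron eigenvalue $q_\zeta$ tends to $1$ as $\zeta\to0$.

In case (a) we can take $q>1$, and then $\zeta$ so small that $q_\zeta<q$. A non-negative left eigenvector of $M$ for its spectral radius $q$ gives a second QSD. In case (b) take $q\in(\rho',\rho)$. Then $\Phi_k(2)(\{2\})=q^k/M^k\one(2)$. The lower limit of its $k$-th root is at least $q/\max(q,q_\zeta)$, which exceeds $\rho'$ for small $\zeta$.

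For (c) and (d), let $E=\{1,2\}$, $q\in(0,1]$, $G(1,\cdot)=0$ and $G(2,2)=\log q$. Choose $G(2,1)>0$ so that $e^G(2,1)=qc_1/(1-c_1)$. Then (A1) holds with $\nu=\alpha=\delta_1$. Moreover $e^{tG}\one(1)=1$ and $\eps(t)=2q^t/e^{tG}\one(2)$. If $q=1/(1+\theta)$, then $e^{tG}\one(2)=q^t+(1-q^t)/c_2\le1/c_2$, which gives (c). If $q=1$, then $e^{tG}\one(2)=1+\theta t/c_2$, which gives (d).
\end{proof}

\subsection{A cycle with traps: optimality of the constant $2/e$}

Fix $N\ge1$ and $p\in(0,1)$, and put $e_N=(1+1/N)^N$. On $E=\{0,1,\dots,N\}\cup\{z_1,z_2,\dots\}$, consider the irreducible chain with the jump rates
\[
\begin{array}{lll}
0\to1:\ 1, & 0\to z_k:\ p2^{-k}, & 0\to\partial:\ p(e_N+2),\\[2pt]
i\to i+1:\ N+1\quad(1\le i<N),\quad & N\to0:\ p(N+1),\quad & N\to\partial:\ (1-p)(N+1),\\[2pt]
z_k\to0:\ 1+1/k. &&
\end{array}
\]
The traps $z_k$ slow down the convergence. The path $1,\dots,N$ delays absorption by about one unit of time, which produces the factor $e$. Pollett~\cite{Pol} uses a hub with traps and a renewal equation for another purpose; in his model the conditioned mass escapes to infinity.

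\begin{thm}\label{thm:traps}
For every $N$ and all small enough $p$, this chain has a QSD with $\lambda_0=1$, and
\[
\lim_{t\to\infty}t\,\eps(t)=2\,\frac{1+p(e_N+8)}{e_N+2p}.
\]
\end{thm}

The limit tends to $2/e$ when $p\to0$ and then $N\to\infty$, which proves the second part of Theorem~\ref{thm:intro2}. For $N=1$, the transition graph on $E$ is a tree, so the chain is reversible. The proof also shows that the hypotheses of Proposition~\ref{prop:pointwise} hold, so the constant there is optimal too.

\begin{proof}
Let $Q_t=e^tP_t$ and $u(t)=Q_t(0,0)$, with $u(t)=0$ for $t<0$. Error terms for measures are in total variation, and constants may depend on $N$ and $p$ only.

\medskip\noindent\textit{Step 1: a renewal equation.}\\
Put $a_0=1$, $a_i=\frac1N(1+\frac1N)^{i-1}$ for $1\le i\le N$, and $a_{z_k}=pk2^{-k}$. Let $W_0=0$, let $W_i$ be a sum of $i$ independent exponential variables of mean $1/N$, and let $W_{z_k}$ be exponential of mean $k$. Solving the forward equations at the states $y\ne0$ gives
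\begin{equation}\label{eq:lastexit}
Q_t(0,y)=a_y\,\EE\,u(t-W_y),\qquad y\in E.
\end{equation}
The forward equation at $0$ then reads
\[
u'(t)=pe_N\,\EE[u(t-W_N)-u(t)]+p\sum_{k\ge1}(k+1)2^{-k}\,\EE[u(t-W_{z_k})-u(t)].
\]
The same computation shows that the vector $(a_y)$ is invariant under $Q_t$. Its mass is $Z=e_N+2p$, so $\alpha=a/Z$ is a QSD with $\lambda_0=1$. Integrating the last equation gives $u=1-D*u$ on $[0,\infty)$, where
\[
D(s)=pe_N\PP(W_N>s)+p\sum_{k\ge1}(k+1)2^{-k}e^{-s/k},\qquad\int_0^\infty D(s)\,ds=p(e_N+8).
\]
Let $\psi(s)=(1+s)^{-3}$. Then $\psi*\psi\le8\psi$, and $D\le C_Np\,\psi$ with $C_N$ independent of $p$. Since $u'=-D-D*u'$, if $8C_Np<1$ we get $u'=\sum_{j\ge1}(-D)^{*j}=O(\psi)$. Hence
\[
u(t)=u_\infty+O\big((1+t)^{-2}\big),\qquad u_\infty=\frac1{1+p(e_N+8)}.
\]

\medskip\noindent\textit{Step 2: starting from the cycle.}\\
Put $\eta=Zu_\infty$, $\xi_s=\delta_0Q_s-\eta\alpha$ and $m(y)=\EE W_y$. We must show that $t\eps(t)\to2/\eta$. In~\eqref{eq:lastexit}, distinguish whether $W_y\le t/2$ or not. Since $\sum_ya_y\EE W_y^2<\infty$, we obtain
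\begin{equation}\label{eq:xi}
\|\xi_s\|_{TV}=O\big((1+s)^{-2}\big),\qquad \bar\xi:=\int_0^\infty\xi_s\,ds=\eta\,(J-m)\,\alpha,
\end{equation}
where $J=\int_0^\infty(u(s)/u_\infty-1)\,ds$, and $(J-m)\alpha$ is the measure with density $J-m$ with respect to $\alpha$. The identities $\sum_{i=1}^Nia_i=N$ and $\sum_kk^22^{-k}=6$ give
\begin{equation}\label{eq:mean}
\alpha(m)=(1+6p)/Z\le1/\eta .
\end{equation}
For $1\le i\le N$, decompose at the first visit to $0$. Then $\delta_iQ_t$ is an exponentially small term plus the convolution of $s\mapsto\delta_0Q_s$ with a positive multiple of a Gamma density. So $\delta_iQ_t=\eta_i\alpha+O(t^{-2})$ with $\eta_i>0$. Therefore $\Phi_t(i)=\alpha+O(t^{-2})$ for $0\le i\le N$.

\medskip\noindent\textit{Step 3: starting from a trap.}\\
Let $t\ge2$, $b=1+1/k$ and $I=\int_0^te^{-s/k}ds$. Decomposing at the first jump,
\[
\delta_{z_k}Q_t=e^{-t/k}\delta_{z_k}+b\eta I\,\alpha+b\int_0^te^{-(t-s)/k}\xi_s\,ds .
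\]
We claim that the last integral equals $e^{-t/k}\bar\xi+O(It^{-2}\log t)$, uniformly in $k$. Note that $ve^{-v/k}\le I$ for $0\le v\le t$. By~\eqref{eq:xi}, both the integral over $[t/2,t]$ and $e^{-t/k}\int_{t/2}^\infty\xi_s\,ds$ are $O(It^{-2})$. For $s\le t/2$,
\[
0\le e^{-(t-s)/k}-e^{-t/k}\le s\cdot\frac1ke^{-t/(4k)}\cdot e^{-t/(4k)}\le\frac{16sI}{t^2},
\]
and $\int_0^{t/2}s\|\xi_s\|_{TV}\,ds=O(\log t)$. This proves the claim.

Put $\sigma=e^{-t/k}/I\le1/t$. Dividing $\delta_{z_k}Q_t$ by $b\eta I$ and normalizing, we find, uniformly in $k$ as $t\to\infty$,
\[
\Phi_t(z_k)-\alpha=\sigma\Big[\frac1{b\eta}\delta_{z_k}-m\alpha-\Big(\frac1{b\eta}-\alpha(m)\Big)\alpha\Big]+O(t^{-2}\log t).
\]
The bracket is the difference of two positive measures, each of mass $\max(1/(b\eta),\alpha(m))$. By~\eqref{eq:mean}, its norm is at most $2/\eta$. When $k\to\infty$ with $t$ fixed, $\sigma\to1/t$ and the mass that the bracket gives to $z_k$ tends to $1/\eta$, so its norm tends to $2/\eta$. Hence $\eps(t)=2/(\eta t)+O(t^{-2}\log t)$.
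\end{proof}

\subsection{A cascade: almost exponential convergence along a subsequence}

\begin{thm}\label{thm:cascade}
Let $\omega(t)=o(t)$. There is an irreducible chain on a countable set, with bounded rates, such that $\eps(t)\to0$ and $\eps(T_j)\le e^{-\omega(T_j)}$ along a sequence $T_j\to\infty$, but \textup{(A)} fails.
\end{thm}

\begin{proof}
We place slower and slower states behind paths which multiply the mass by larger and larger factors. The slow states then have very little weight in the conditional laws.

\medskip\noindent\textit{Step 1: construction.}\\
A \emph{stage} $(F,B,w,\kappa)$ consists of
\begin{itemize}
\item a finite set $F$ and an irreducible matrix $B$ on $F$, with non-negative off-diagonal entries and diagonal entries in $[-1,0]$, such that $BV<0$ for some positive vector $V$;
\item a non-zero positive measure $w$ on $F$ and a number $\kappa\in(0,1/2]$, with $w(F)+2\kappa\le2$.
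\end{itemize}
The first stage is $F=\{o\}$, $B=(-1)$, $w=\delta_o$, $\kappa=1/2$.

Given a stage, choose $V\ge1$ and $\gamma\in(0,\kappa/4]$ with $BV\le-\gamma V$, and let $a=\max(\max V,w(V)/\kappa)$. For a large integer $N$, to be fixed later, let $L=F\cup\{y_1,\dots,y_N\}$. Extend $B$ to a matrix $\bar B$ on $L$, with zero entries from $F$ to the new points and with the new rows
\[
\bar B(y_i,\cdot)=w-\kappa\delta_{y_i}+2\kappa\one_{i\ge2}\,\delta_{y_{i-1}} .
\]
Put $V(y_i)=a4^i$ and $\Gamma=a4^N$. Then $\bar BV(y_i)\le w(V)-\frac\kappa2V(y_i)\le-\gamma V(y_i)$. Since $1\le V\le\Gamma$ on $L$,
\begin{equation}\label{eq:decay}
\|e^{t\bar B}\|\le\Gamma e^{-\gamma t}.
\end{equation}
Let $w'=w+\kappa\delta_{y_N}$ and $\pi=\int_0^\infty w'e^{s\bar B}ds$. The equation $\pi\bar B=-w'$ gives $\pi(y_i)=2^{N-i}$, so $\pi(L)\ge2^{N-1}$.

Add one more point $z$. Put $F'=L\cup\{z\}$ and $\kappa'=\Gamma^{-2}$, and extend $\bar B$ to $B'$ by
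\[
B'(x,z)=\Gamma^{-4}\quad(x\in L),\qquad B'(z,\cdot)=w'-\kappa'\delta_z .
\]
This matrix is irreducible. With $V(z)=\gamma\Gamma^4/2$, we have $B'V\le-\gamma/2$ on $L$ and $B'V(z)\le2\Gamma-\gamma\Gamma^2/2$. So for large $N$, we have $\kappa'\le\kappa/2$ and $(F',B',w',\kappa')$ is a stage.

Iterating gives an irreducible matrix $G$ with $\|G\|<\infty$ on the union $E$ of all stages. We consider the associated chain. Fix one step of the construction, with the notation above, and let $U=E\setminus L$. Since $\kappa$ is at least halved at each step, the following facts hold whatever the later choices:
\begin{itemize}
\item for $x\in U$, the restriction of $G(x,\cdot)$ to $L$ is $w'$, and $\sum_{y\in U}|G(x,y)|\le6\Gamma^{-2}$;
\item for $x\in L$, $G(x,U)=b$, where $b\in[\Gamma^{-4},2\Gamma^{-4}]$ does not depend on $x$.
\end{itemize}

\medskip\noindent\textit{Step 2: the conditional laws at time $T=(8/\gamma)\log\Gamma$.}\\
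Let $x\in E$ and $\mu_t=\delta_xe^{tG}$. Let $\ell_t$ be the restriction of $\mu_t$ to $L$, and $M(t)=\mu_t(U)$. The two facts above give
\begin{equation}\label{eq:system}
\ell_t=\ell_0e^{t\bar B}+\int_0^tM(t-s)\,w'e^{s\bar B}ds,\qquad|M'(t)-b\,\ell_t(L)|\le6\Gamma^{-2}M(t).
\end{equation}
Below, $C$ denotes constants depending only on $\gamma$. Take $N$ so large that $T\ge1$ and $e^{6T/\Gamma^2}\le2$. The derivative of $e^{6t/\Gamma^2}M(t)$ is at least $b\,\ell_t(L)$. Moreover $M(0)=1$ if $x\in U$, and $\ell_t(L)\ge e^{-t}$ if $x\in L$. It follows that
\[
M(s)\le2M(T)\quad(0\le s\le T),\qquad M(T)\ge\Gamma^{-4}/4 .
\]
Since $e^{-\gamma T/2}=\Gamma^{-4}$, \eqref{eq:decay} and~\eqref{eq:system} now give, for $t\in[T/2,T]$, first $\ell_t(L)\le C\Gamma M(T)$ and then $|M'(t)|\le C\Gamma^{-2}M(T)$. Splitting the integral in~\eqref{eq:system} at $T/2$,
\begin{align*}
\|\ell_T-M(T)\pi\|_{TV}&\le\Gamma^{-7}+CM(T)\Big(\int_0^{T/2}s\,\Gamma^{-1}e^{-\gamma s}ds+\int_{T/2}^\infty\Gamma e^{-\gamma s}ds\Big)\\
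&\le C\Gamma^{-1}M(T).
\end{align*}
For large $N$ this is at most $M(T)$, so
\begin{equation}\label{eq:close}
\|\mu_T-M(T)\pi\|_{TV}\le2M(T).
\end{equation}
Thus $\|\Phi_T(x)-\pi/\pi(L)\|_{TV}\le4/\pi(L)$ for all $x$, and $d(T)\le2^{3-N}$.

Now $T$ is an affine function of $N$. At the $j$-th step we can therefore choose $N\ge j$ so that, in addition, $T\ge j$ and $2^{4-N}\le e^{-\omega(T)}$. Then $d(t)\to0$, so there is a unique QSD $\alpha$, and~\eqref{eq:d-eps} gives the announced bounds on $\eps$.

\medskip\noindent\textit{Step 3: Assumption (A) fails.}\\
At every stage $e^{tB}V\le V$, so $e^{tB}(o,o)\le1$. Exhausting $E$ by the stages gives $e^{tG}(o,o)\le1$. By irreducibility, $\Phi_t(o)(\{o\})\to\alpha(\{o\})>0$. Hence $e^{tG}\one(o)$ is bounded in $t$.

By~\cite[Theorem~2.1(iii)]{CV16}, (A) implies that (A2) holds for every probability measure in place of $\nu$, with a constant depending on that measure. Applied to $\delta_o$, this would make $\sup_{x,t}e^{tG}\one(x)$ finite. But for $x=z$ in Step~2 we have $M(T)\ge1/2$, so~\eqref{eq:close} gives $e^{TG}\one(z)\ge2^{N-2}-1$. This is unbounded along the construction.
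\end{proof}

\section{Finite-time criteria: proofs of the results of Section~\ref{sec:criteria}}\label{sec:pf2}

We write $\osc f=\sup f-\inf f$. All functions are bounded and measurable on $E$.

\subsection{Proof of Theorem~\ref{thm:finite}}

Put $P=P_{t_0}$, $s_k=P^k\one$ and $Kf=Pf/s_1$, so that $K(x,\cdot)=\Phi_{t_0}(x)$. Let $c\in(0,c_2]$, to be chosen later, and
\[
r=\frac{1-c_1}{1-c_1+c_1c}.
\]
Call a positive function $h$ \emph{good} if $\nu_{x,y}(h)\ge c\|h\|_\infty$ for all $x,y$. By assumption, $s_k$ is good for $k\le n$.

\medskip\noindent\textit{Step 1: good functions give contraction.}\\
This step sharpens the argument of~\cite[Section~5.1]{CV16}. Let $h$ be good and $z\in\{x,y\}$. The measure $K(z,\cdot)-c_1\nu_{x,y}$ is positive with mass $1-c_1$. So $Kh(z)\le\big(c_1+\frac{1-c_1}c\big)\nu_{x,y}(h)$, that is,
\begin{equation}\label{eq:good}
c_1\nu_{x,y}(h)\ge(1-r)\,Kh(z).
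\end{equation}
Consider the Markov kernel $K_hf=K(hf)/Kh$. By~\eqref{eq:good}, both $K_h(x,\cdot)$ and $K_h(y,\cdot)$ dominate $1-r$ times the probability measure $\nu_{x,y}(h\,\cdot)/\nu_{x,y}(h)$. Hence
\begin{equation}\label{eq:contraction}
\osc K_hf\le r\osc f .
\end{equation}
Now $P^{k+1}f/s_{k+1}=K_{s_k}(P^kf/s_k)$. If all the $s_k$ are good, we conclude that $d(kt_0)\le r^k$ for all $k$.

\medskip\noindent\textit{Step 2: passing beyond the horizon.}\\
Let $n<\infty$ and $k\ge1$, and suppose that $s_0,\dots,s_{k+n-1}$ are good. We show that $s_{k+n}$ is comparable to a non-negative combination of $s_1,\dots,s_n$. Define $f_0=s_k$ and, for $0\le j<n$,
\[
a_j=\inf_{y\in E}Kf_j(y),\qquad f_{j+1}=Pf_j-a_js_1=s_1\,(Kf_j-a_j).
\]
All the $f_j$ and $a_j$ are non-negative. We claim that $f_j\le r^js_{k+j}$ for $j\le n$. If this holds for some $j<n$, then for all $x,y$, by (A$_n$1) and~\eqref{eq:good},
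\begin{align*}
Kf_j(x)-Kf_j(y)&\le\big(K(x,\cdot)-c_1\nu_{x,y}\big)(f_j)\\
&\le r^j\big(K(x,\cdot)-c_1\nu_{x,y}\big)(s_{k+j})\le r^{j+1}Ks_{k+j}(x).
\end{align*}
Taking the supremum over $y$ and multiplying by $s_1(x)$ gives the claim for $j+1$.

Since $P^{n-j}f_j=P^{n-j-1}f_{j+1}+a_js_{n-j}$, we have
\[
s_{k+n}=f_n+g,\qquad\text{where }g=\sum_{j=0}^{n-1}a_js_{n-j}.
\]
By the claim, $(1-r^n)s_{k+n}\le g\le s_{k+n}$. Applying (A$_n$2) to each term of $g$,
\begin{equation}\label{eq:induction}
\nu_{x,y}(s_{k+n})\ge\nu_{x,y}(g)\ge c_2\|g\|_\infty\ge c_2(1-r^n)\|s_{k+n}\|_\infty .
\end{equation}

\medskip\noindent\textit{Step 3: proof of (a).}\\
Choose $c=c_2(1-\rho^n)$. The equation for $\rho$ reads $\theta\rho(1-\rho^n)=1-\rho$, which says exactly that $r=\rho$. Then~\eqref{eq:induction} states that $s_{k+n}$ is good, so all the $s_k$ are good by induction. For $n=\infty$ this is true by assumption. This proves~\eqref{eq:propagation}. Step~1 and Section~\ref{sec:assumptions} give the unique QSD and the first bound in~\eqref{eq:rate}.

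For the second bound, put $v=1/\rho-1=\theta(1-\rho^n)>0$. If $n=\infty$, then $v=\theta$. Otherwise $\rho^n\le1/(1+nv)$, so $v\ge\theta nv/(1+nv)$, which gives $v\ge\theta-1/n$.

\medskip\noindent\textit{Step 4: proof of (b).}\\
Let $\nu_{x,y}=\nu$. Step~2 remains valid with $a_j=c_1\nu(f_j)$. Then $f_j=R^js_k$, where $Rf=s_1(Kf-c_1\nu(f))$ is a positive kernel with $R\one>0$. Thus $\kappa=c_1\nu(R^ns_1)$ belongs to $(0,1)$, and it depends neither on $k$ nor on $c$. We have
\[
s_k\ge c_1\nu(s_{k-1})\,s_1\ge c_1\nu(s_{k+n})\,s_1 .
\]
Therefore $\nu(f_n)\ge\kappa\,\nu(s_{k+n})$, and~\eqref{eq:induction} improves to
\[
(1-\kappa)\,\nu(s_{k+n})\ge\nu(g)\ge c_2(1-r^n)\|s_{k+n}\|_\infty .
\]
As $c\to0$, $c_2(1-r^n)\sim n\theta c=c$. So $c_2(1-r^n)\ge(1-\kappa)c$ for small $c>0$. For such $c$ all the $s_k$ are good by induction, and Step~1 applies.\qed

\subsection{Proof of Corollary~\ref{cor:Q}}

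By~\cite[Proposition~2.3 and Theorem~3.1]{CV16}, under (A) the functions $e^{\lambda_0t}P_t\one$ converge uniformly to a positive bounded function $\eta$, and the $Q$-process has the semigroup $f\mapsto e^{\lambda_0t}P_t(\eta f)/\eta$. Its kernel at time $t_0$ is thus $K_\eta$. The function $\eta$ is a uniform limit of good functions, so it is good. Then~\eqref{eq:contraction} with $r=\rho$ gives the result by duality.\qed

\subsection{Proof of Theorem~\ref{thm:dob}}

Suppose that $\chi:=\chi(T)<1$. Put $Q=e^{\lambda_*T}P_T$, $g_k=Q^k\one$, $b=\|g_1\|_\infty$ and $Kf=Qf/g_1$. Then
\[
\chi=b\,d(T),\qquad\osc Kf\le d(T)\osc f,\qquad\|g_k\|_\infty\ge1,\qquad\|g_k\|_\infty^{1/k}\to1 .
\]

\medskip\noindent\textit{Step 1: decay of centred functions.}\\
Each value of $Q^{k+1}f/g_{k+1}$ is an average of values of $Q^kf/g_k$. The compact intervals $[\inf Q^kf/g_k,\ \sup Q^kf/g_k]$ are therefore nested. Let $a(f)$ be a common point, and put $f_k=Q^k(f-a(f))$. Then
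\[
f_k=g_k\Big(\frac{Q^kf}{g_k}-a(f)\Big),\qquad Kf_k=Kg_k\,\Big(\frac{Q^{k+1}f}{g_{k+1}}-a(f)\Big).
\]
The factors $g_k$ and $Kg_k$ are positive and bounded. So both $f_k$ and $Kf_k$ have a non-positive infimum and a non-negative supremum. It follows that $\|f_k\|_\infty\le\osc f_k$ and
\[
\osc f_{k+1}=\osc(g_1Kf_k)\le b\osc Kf_k\le\chi\osc f_k .
\]
Hence
\begin{equation}\label{eq:centred}
\|Q^kf-a(f)g_k\|_\infty\le\chi^k\osc f .
\end{equation}

\medskip\noindent\textit{Step 2: lower bound on the normalization.}\\
Taking $f=g_1$ in~\eqref{eq:centred} and using $\|g_k\|_\infty\ge1$, we see that $\|g_{k+1}\|_\infty/\|g_k\|_\infty$ converges. The limit is $1$, because $\|g_k\|_\infty^{1/k}\to1$. Now $\sup Kg_k\ge\|g_{k+1}\|_\infty/b$ and $\osc Kg_k\le d(T)\|g_k\|_\infty$. So for large $k$,
\[
\inf Kg_k\ge\frac{\|g_k\|_\infty}{b}\Big(\frac{\|g_{k+1}\|_\infty}{\|g_k\|_\infty}-\chi\Big)\ge\frac{1-\chi}{2b}.
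\]

\medskip\noindent\textit{Step 3: conclusion.}\\
For these $k$, all $x\in E$ and all $f$ with $0\le f\le1$,
\[
|\Phi_{(k+1)T}(x)(f)-a(f)|=\frac{|Kf_k(x)|}{Kg_k(x)}\le\frac{2b}{1-\chi}\,\chi^k .
\]
Since $d$ is non-increasing, $\limsup_td(t)^{1/t}\le\chi(T)^{1/T}<1$, and (A) holds.

Conversely, under (A) the function $e^{\lambda_0t}S(t)\ge1$ is bounded~\cite[Remark~1]{CV16}. Thus $\lambda_*=\lambda_0$ and $\chi(t)\le Cd(t)\to0$. This bound also gives $\inf_T\chi(T)^{1/T}\le\liminf_td(t)^{1/t}$, which completes the proof of~\eqref{eq:exactrate}.\qed

\section{The threshold: proofs of the results of Section~\ref{sec:threshold}}\label{sec:pf3}

Put $h_t=e^{\lambda_0t}P_t\one$ and $H(t)=\|h_t\|_\infty$. Since $\lambda_*\le\lambda_0$ and $d\le\eps$, we have $\chi\le\eps H$. By Theorem~\ref{thm:dob},
\begin{equation}\label{eq:suff}
\text{(A) holds as soon as }\eps(T)H(T)<1\text{ for some }T>0.
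\end{equation}

\subsection{Proof of Theorem~\ref{thm:threshold}}

Exponential decay of $\eps$ implies (iv) and (v), and clearly (iv)$\Rightarrow$(iii)$\Rightarrow$(ii). It remains to prove (i)$\Rightarrow$(A), (ii)$\Rightarrow$(i) and (v)$\Rightarrow$(i).

\medskip\noindent\textit{Step 1: (i) implies (A).}\\
We use the recursion of~\cite[Section~5.2]{CV16} with the time step $s=1/\lambda_0$, which minimizes $e^{\lambda_0s}/s$. For $0\le u\le s$, we have $0\le h_u\le e$ and $\alpha(h_u)=1$. By the Markov property,
\begin{equation}\label{eq:growth}
h_{t+u}(x)=h_t(x)\,\Phi_t(x)(h_u)\le h_t(x)\Big(1+\frac e2\,\eps(t)\Big).
\end{equation}
Starting from $H\le e$ on $[0,s]$ and using that $\eps$ is non-increasing, we get
\begin{equation}\label{eq:H}
H(t)\le e\prod_{j=1}^{\lfloor t/s\rfloor}\Big(1+\frac e2\,\eps(js)\Big)\le e\,F(t),\qquad F(t):=\exp\Big(\frac{e\lambda_0}2\int_0^t\eps(v)\,dv\Big).
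\end{equation}
So (i) gives $\eps(T)H(T)<1$, and~\eqref{eq:suff} applies.

\medskip\noindent\textit{Step 2: each of (ii) and (v) implies (i).}\\
If (i) fails, then $F'=\frac{e\lambda_0}2\eps F\ge\lambda_0/2$ almost everywhere. Hence $F(T)\ge1+\lambda_0T/2$ for all $T$, which is the negation of (ii).

If (v) holds, then $\eps(t)\to0$ by monotonicity, so $F(t)=e^{o(t)}$. Therefore $\liminf_t\eps(t)F(t)=0$, and (i) holds.\qed

\subsection{Proof of Proposition~\ref{prop:pointwise}}

Assume that (A) fails. We construct a finitely additive initial distribution for which the normalized survival probability grows linearly, and compare this growth with~\eqref{eq:growth}.

\medskip\noindent\textit{Step 1: a taboo kernel.}\\
By Egorov's theorem, there is a set $C$ with $\alpha(C)>0$ on which $h_k$ converges uniformly, along the integers, to a function $\eta$ bounded away from $0$ and $\infty$. Since $\eps(t)\to0$, there is an integer $r\ge1$ such that $\Phi_r(x)(C)\ge\alpha(C)/2$ for all $x$. Put $Q=e^{\lambda_0r}P_r$ and $Rf=Q(\one_{E\setminus C}f)$. Then
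\[
h_{kr}=R^k\one+\sum_{j=0}^{k-1}R^jQ\big(\one_Ch_{(k-1-j)r}\big).
\]
If $\sum_{j\ge0}R^j\one$ were bounded, then $H(kr)$ would be bounded, and~\eqref{eq:suff} would give (A). So this series is unbounded on $E$.

\medskip\noindent\textit{Step 2: an invariant functional for $R$.}\\
This is the classical resolvent argument of Krein--Rutman theory. By~\eqref{eq:H}, $\|R^k\one\|_\infty\le H(kr)=e^{o(k)}$, so $U_z=\sum_{k\ge0}z^kR^k$ is a bounded kernel for $0<z<1$. By Step~1, there are $z_i\uparrow1$ and $x_i\in E$ with $U_{z_i}\one(x_i)\to\infty$. The probability measures $\mu_i=\delta_{x_i}U_{z_i}/U_{z_i}\one(x_i)$ satisfy
\[
\|\mu_i-z_i\mu_iR\|_{TV}=1/U_{z_i}\one(x_i)\longrightarrow0 .
\]
Let $\mu$ be a weak-$*$ cluster point of $(\mu_i)$ in the dual of the space of bounded measurable functions. It is a positive linear functional with $\mu(\one)=1$ and $\mu(Rf)=\mu(f)$ for all $f$.

\medskip\noindent\textit{Step 3: conclusion.}\\
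Let $v_k=\mu(h_{kr})$. By Step~2 and the uniform convergence on $C$,
\[
v_{k+1}-v_k=\mu\big(Q(\one_Ch_{kr})\big)\longrightarrow\ell:=\mu\big(Q(\one_C\eta)\big)<\infty .
\]
We have $\ell>0$, because $Q\one_C\ge\frac{\alpha(C)}2Q\one$ and $\mu(Q\one)\ge\mu(R\one)=1$. Hence $\log(v_{k+m}/v_k)\sim m/k$ as $k\to\infty$, for each fixed $m\ge1$. On the other hand, iterating~\eqref{eq:growth} and applying $\mu$ gives
\[
\log(v_{k+m}/v_k)\le\frac e2\,\lceil\lambda_0mr\rceil\,\eps(kr).
\]
Therefore
\[
\liminf_{k\to\infty}\lambda_0kr\,\eps(kr)\ge\frac2e\cdot\frac{\lambda_0mr}{\lceil\lambda_0mr\rceil}.
\]
Letting $m\to\infty$ and using the monotonicity of $\eps$ finishes the proof.\qed

\end{document}
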